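# Beyond the counterion: Analytical routes to longer molecular qubit lifetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

At room temperature, pairs of crystal vibrations erase the state of a vanadyl spin qubit within microseconds. A recent computational search lengthened the calculated spin–lattice relaxation time of a benchmark vanadyl salt by 22–53% by placing iodine on its counterion. We derive two larger gains from the same relaxation model. The first uses interference between excited electronic states. Changing selected vibronic couplings of the iodine salt by 2.4–2.5% lengthens its calculated lifetime by 77–95% at a phonon-pair broadening of 10 cm⁻¹, where the best reported substitution gave 19%. This is a gain for a modified Hamiltonian, and we have not identified a compound that realizes it. The second leaves the molecule unchanged and stores the qubit in the vanadium nucleus while microwaves drive the electron. For an ideal resonant drive at 1.5 times the hyperfine splitting, the storage time is at least 6.6 times the longest that any control of the electron alone could give. This factor does not depend on the broadening or the crystal packing. Such driving is a known technique. We prove that, under an explicit condition on the relaxation anisotropy, no waveform of equal average power improves on a constant drive by more than 0.5%.

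---

A molecule gives chemists several ways to protect quantum information. Its surroundings set the vibrations that reach the spin, its excited states transmit those vibrations, and its nuclei offer other places to keep the information. *Once a search has improved the surroundings, how much more can be gained from the molecule itself?*

The salt (PPh₄)₂[VO(dmit)₂], where dmit is 1,3-dithiole-2-thione-4,5-dithiolate, is a benchmark for this question. Its measured spin–lattice relaxation time, $T_1$, is 3.37 μs at 293 K in a diluted crystal [1]. Gustin et al. calculated $T_1$ for this parent and 16 related crystal models [2]. At broadenings $\sigma$ of 3, 5 and 7 cm⁻¹, a *para*-iodo counterion gave gains of 53%, 44% and 22%. At 10 cm⁻¹ that advantage disappeared, and chlorine led with 19%. Their model describes Raman relaxation through virtual excited states [3,4]. They reported that these pathways interfere destructively, but did not optimize the interference.

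Nuclear storage has a separate history. Electron spin states have been stored in donor nuclei in silicon [5], and the vanadium nucleus of a vanadyl complex has been controlled coherently [6]. Random electron flips limit the coherence time of a strongly coupled nucleus to $2T_1$. Optical or microwave control of the electron can lift this limit [7–9]. In the work closest to ours, Cohen et al. showed perturbatively that a continuous drive gives a gain quadratic in its amplitude [8]. Optimal control has also been studied for weak noise at fixed control energy [10] and for transfer between relaxing spins [11]. We know of no earlier bound on nuclear storage that covers all drive waveforms at strong hyperfine coupling.

Here we use the fact that the Raman rate is a sum of squared amplitudes. It is quadratic in the weights of the electronic pathways, which lets us locate the optimal interference from published numbers. It is also quadratic in the field direction, which lets us turn a powder lifetime into a guarantee for nuclear storage. We ran no simulations or experiments.

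## Results

### A small change in the pathway balance extends the electron lifetime

The spin-flip amplitude has one part that passes through the upper dπ doublet and another that passes through the other three excited doublets. Supplementary Table S7 of ref. [2] gives the rate from each part alone, divided by the full rate, at $\sigma=10$ cm⁻¹. We call these ratios $r_a$ and $r_b$. In the iodine salt they are 183.8 and 202.7, so the full rate is the small remainder of a large cancellation.

Suppose that the vibronic couplings between the ground doublet and the upper dπ doublet are multiplied by $\sqrt\mu$. The two ratios then fix the rate at every $\mu$ (Methods). The largest lifetime gain is exactly

$$
\frac{T_1(\mu_*)}{T_1(1)}=\left[1-\frac{(r_b-r_a-1)^2}{4r_a}\right]^{-1},
\qquad \mu_*=\frac{r_a+r_b-1}{2r_a}. \tag{1}
$$

In all five salts with published ratios, the upper pathway is too weak for optimal cancellation. Strengthening its couplings therefore slows relaxation (Table 1).

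**Table 1. Optimal interference at σ = 10 cm⁻¹.** The ratios and starting lifetimes come from Supplementary Tables S7 and S3 of ref. [2]. Parentheses give lower bounds that allow for rounding of the ratios.

| Salt | $r_a$ | $r_b$ | Coupling change | Gain factor | $T_1$ before → after (μs) |
|---|---|---|---|---|---|
| Parent | 34.4 | 41.9 | +4.6% | 1.44 (1.42) | 1.75 → 2.53 |
| *para*-F | 351.7 | 374.4 | +1.5% | 1.50 (1.49) | 1.75 → 2.63 |
| *para*-Cl | 3.4 | 6.0 | +11.1% | 1.23 (1.19) | 2.09 → 2.57 |
| *para*-Br | 86.4 | 98.2 | +3.1% | 1.51 (1.49) | 1.08 → 1.63 |
| *para*-I | 183.8 | 202.7 | +2.4% | **1.77 (1.75)** | 1.72 → **3.05** |

The balance can also be restored from the other side. Weakening the couplings to the other three doublets of the iodine salt by 2.5% gives a factor of 1.95 and a lifetime of 3.36 μs. Weakening all couplings by the same amount would give only 1.11, so most of the gain comes from interference. The two tuned iodine models outlast the parent by 74% and 92%.

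The gain factors hold on whichever phonon grid produced the published ratios, which ref. [2] does not specify. The absolute lifetimes and the comparisons between salts assume that these factors carry over to its matched grids. For iodine, its two sampling schemes gave lifetime ratios within 2% of each other at 5 and 20 cm⁻¹.

Part of the gain must survive at narrower lines. For $\sigma\le10$ cm⁻¹, the lifetime is at least $\sigma/(10\text{ cm}^{-1})$ times its value at 10 cm⁻¹ (Methods). The second tuned model thus has $T_1>2.3$ μs at 7 cm⁻¹, above the best published value of 2.19 μs. At 3 and 5 cm⁻¹ this bound is too weak to establish an improvement.

### What electronic change would restore the balance?

A change of energy can replace the change of coupling. Lowering the upper dπ doublet of the iodine salt by 521 cm⁻¹, with all wavefunctions fixed, lengthens the lifetime by a factor of at least 1.69 when Zeeman mixing between doublets is neglected (Supplementary Note 1). The ground-doublet wavefunctions are untouched, so the first-order $g$ and hyperfine tensors are unchanged.

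This shift is 2.3% of the excitation energy, but it is chemically demanding. The doublet mixes spin and orbital character, and moving it at fixed composition changes spin–orbit matrix elements as well as the ligand field. The spin–orbit change can be as large as the affected element itself. Table 1 therefore does not predict the effect of an electrostatic shift or a ligand fold.

### The powder lifetime caps storage in the electron

To compare different ways of holding a qubit, we define the storage time $\tau$ as the asymptotic decay time of the trace distance between the least well preserved pair of orthogonal input states. This measure counts the loss of both populations and phase.

Let $\bar T$ be the powder-averaged lifetime reported in ref. [2]. We treat the phonon noise as white over the 0.3 cm⁻¹ spin splitting and neglect the small anisotropy of $g$. For any crystal orientation and any Hamiltonian control of the electron alone,

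$$
\tau\le\bar T \tag{2}
$$

(Methods). The iodine substitution raises this ceiling by 22–53%. Passing it in an unchanged molecule requires another degree of freedom.

### The vanadium nucleus gives a gain at every linewidth

We store the qubit in two adjacent sublevels of the ⁵¹V nucleus, whose electron resonances differ by an angular frequency $A$. Microwaves drive the electron midway between those resonances with Rabi frequency $\Omega$. We keep the secular hyperfine interaction and the Raman channel of ref. [2]. Let $\Gamma_1$ and $\Gamma_2$ be the longitudinal and transverse electron relaxation rates at the chosen orientation, and define

$$
p=\frac{A^2}{A^2+4\Omega^2}.
$$

For $p\le1/4$, the nuclear coherence loses a fraction $p$ in an initial transient and then decays with

$$
\tau=\frac1{p\Gamma_2}\ \ge\ \frac23\left(1+\frac{4\Omega^2}{A^2}\right)\bar T, \tag{3}
$$

up to a relative correction of order $(A\bar T)^{-2}$. The ratio $\tau/\bar T$ is thus bounded below without any knowledge of the phonon frequencies, linewidths or couplings. Any chemical gain in $\bar T$ multiplies the guarantee.

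Table 2 gives examples for $A/2\pi=140$ MHz, a rounded value for a field perpendicular to the V=O bond [1].

**Table 2. Storage time relative to the electron ceiling.** The gain factors depend on the drive and hyperfine splitting only through $\Omega/A$.

| $\Omega/A$ | $\Omega/2\pi$ (MHz) | $\tau/\bar T$, any anisotropy | $\tau/\bar T$, isotropic relaxation | Parent $\tau$ at σ = 10 cm⁻¹ (μs) |
|---|---|---|---|---|
| 1 | 140 | ≥ 3.3 | 5 | ≥ 5.8 |
| 1.5 | 210 | ≥ 6.6 | 10 | ≥ 11.6 |
| 2 | 280 | ≥ 11.3 | 17 | ≥ 19.8 |

### Could a shaped drive do better?

Short intense pulses or frequency sweeps might seem a better use of the available power. Consider any electron drive whose mean-square Rabi frequency over the storage interval $[0,t]$ is at most $\Omega^2$. Its amplitude, phase and detuning may vary arbitrarily. For two opposite equal superpositions of the nuclear sublevels, the trace distance $D(t)$ between the joint electron–nuclear states obeys

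$$
D(t)\le\exp\left\{-\gamma_*\left[\left(1-\frac6{A\bar T}\right)t-\frac4A\right]\right\},
\qquad \gamma_*=\min\left(p\Gamma_2,\frac{\Gamma_1}4\right). \tag{4}
$$

No final measurement or recovery operation on the two spins can exceed this bound.

When $\Gamma_1\ge4p\Gamma_2$, the constant drive attains the decay rate in equation (4) to within the fraction $6/(A\bar T)$. This fraction is below 0.5% for the parent at every tabulated broadening. For isotropic relaxation, the condition holds in all rows of Table 2. Equation (3) then gives the optimal storage time for this encoding, including its numerical coefficient.

## Discussion

The iodine salt has no advantage over the parent at 10 cm⁻¹, yet adjusting one pathway weight removes 44% of its relaxation rate. A ranking by lifetime alone misses this opportunity. Equation (1) detects it from two extra evaluations of the rate, with no new phonon or electronic-structure calculations.

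This result falls short of a chemical design. We have no substituent that makes the required change while preserving the other couplings. Heavier donor atoms are one possibility, since ligand spin–orbit coupling can oppose that of the metal in chalcogenide crystals [12], but they would also change the vibrations. We also establish no improvement in the electron $T_1$ at the narrowest lines, where one ligand isomer in ref. [2] reaches 1.96 times the parent at 2 cm⁻¹.

The nuclear route extends how long the molecule holds a qubit while leaving the electron $T_1$ unchanged. Its quadratic scaling is due to Cohen et al. [8]. What we add is the guarantee in terms of the powder lifetime, its validity when $\Omega$ is comparable to $A$, and the proof of optimality.

Table 2 describes an ideal spin under a strong sustained drive, and three omitted effects would reduce the gain in a crystal. First, a constant drive tolerates only detunings below about $\Gamma_2$. Supplementary Note 2 cancels a static detuning to first order at a bounded cost. Second, non-secular hyperfine terms let electron relaxation flip the nucleus. From the squared ratio of hyperfine to Zeeman matrix elements, we estimate an added rate of order $10^{-2}/\bar T$ at 0.345 T. Third, the nucleus has its own relaxation channels, including modulation of the hyperfine tensor. Gustin et al. found ground-state modulation negligible in vanadyl phthalocyanine [2], whereas Mariano et al. found it comparable to the excited-state channel in VO(dmit)₂ [3]. If the latter holds, the vanadium nucleus would give a much smaller gain. Measuring its relaxation time alongside that of the electron would test this directly.

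## Methods

### Two-phonon amplitudes and rates

We use equations (2) and (3) of ref. [2]. A transition from $i$ to $f$ within the ground doublet absorbs phonon $\alpha$ and emits phonon $\beta$ with amplitude

$$
\mathcal A^{\alpha\beta}_{fi}=\sum_m\left[\frac{g^\beta_{fm}g^\alpha_{mi}}{E_i+\epsilon_\alpha-E_m}+\frac{g^\alpha_{fm}g^\beta_{mi}}{E_i-\epsilon_\beta-E_m}\right]. \tag{5}
$$

Here $g$ denotes a vibronic coupling, $\epsilon$ a phonon energy and $m$ an excited state. Let $j$ label the phonon pair, the direction of the spin flip and the field orientation. The rate has the form

$$
\frac1{T_1}=\frac1\sigma\sum_jc_j|\mathcal A_j|^2e^{-d_j^2/2\sigma^2}, \tag{6}
$$

where $d_j$ is the energy mismatch in wavenumbers. The weights $c_j\ge0$ contain the thermal occupations and orientation weights and are independent of $\sigma$.

Every term of $\sigma/T_1$ is nondecreasing in $\sigma$. Hence $T_1(\sigma)\ge(\sigma/\sigma_0)T_1(\sigma_0)$ for $\sigma\le\sigma_0$.

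### Optimal weights of the electronic pathways

Write $\mathcal A_j=a_j+b_j$, where $a_j$ contains the terms of the upper dπ doublet. Equation (6) defines a weighted squared norm, which we scale so that $\|a+b\|^2=1$. Then $\|a\|^2=r_a$, $\|b\|^2=r_b$ and $2\,\mathrm{Re}\langle a,b\rangle=1-r_a-r_b$.

Each term of equation (5) contains two couplings to the same excited state. Multiplying the two groups of couplings by $\sqrt\mu$ and $\sqrt\nu$ therefore gives the relative rate

$$
R(\mu,\nu)=\|\mu a+\nu b\|^2=r_a\mu^2+r_b\nu^2-(r_a+r_b-1)\mu\nu. \tag{7}
$$

Minimizing over $\mu$ at $\nu=1$ gives equation (1). For iodine, $\mu_*=1.0487$ and $R=1-17.9^2/735.2=0.5642$. Minimizing over $\nu$ at $\mu=1$ gives $\nu_*=192.75/202.7=0.9509$ and $R=183.8-192.75^2/202.7=0.5116$.

Rounding errors of 0.05 in each ratio change equation (7) by at most $0.05|\mu^2-\nu^2|$. The two iodine rates are therefore at most 0.5692 and 0.5165, which give gains of at least 1.75 and 1.93.

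### Relaxation tensor and the electron ceiling

At leading order in the field, equation (5) is an operator on the ground doublet that commutes with time reversal. It therefore equals a real scalar plus $i\mathbf f^{\alpha\beta}\cdot\hat{\boldsymbol\sigma}$, where $\mathbf f^{\alpha\beta}$ is real and $\hat{\boldsymbol\sigma}$ contains the Pauli matrices. The scalar does not relax the spin. Neglecting the spin splitting against the broadening and the thermal energy, define

$$
M=\frac{4\pi}\hbar\sum_{\alpha\ne\beta}n_\alpha(n_\beta+1)\,G(\epsilon_\alpha-\epsilon_\beta)\,\mathbf f^{\alpha\beta}(\mathbf f^{\alpha\beta})^{\mathsf T},
$$

where $n$ is a thermal occupation and $G$ is the normalized line shape. This tensor is positive semidefinite. A jump operator $\mathbf f\cdot\hat{\boldsymbol\sigma}$ damps the Bloch vector $\mathbf r$ through the matrix $2(|\mathbf f|^2-\mathbf f\mathbf f^{\mathsf T})$. Summing with the golden-rule weights gives

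$$
\dot{\mathbf r}=\mathbf u(t)\times\mathbf r-(\operatorname{tr}M-M)\mathbf r, \tag{8}
$$

where $\mathbf u$ describes the applied fields. The resulting quadratic orientation dependence of $1/T_1$ is well known [3,13].

For a static field along the unit vector $\mathbf n$, the rotating-frame rates are

$$
\Gamma_1=\operatorname{tr}M-\mathbf n^{\mathsf T}M\mathbf n,\qquad
\Gamma_2=\tfrac12\left(\operatorname{tr}M+\mathbf n^{\mathsf T}M\mathbf n\right).
$$

The orientation grid of ref. [2] averages $\mathbf n\mathbf n^{\mathsf T}$ to one third of the identity. Thus $1/\bar T=\frac23\operatorname{tr}M$, and

$$
0\le\Gamma_1,\Gamma_2\le\frac3{2\bar T}. \tag{9}
$$

The generator in equation (8) has trace $-3/\bar T$ for every control. By Liouville's formula, its propagator has determinant $e^{-3t/\bar T}$, so its smallest singular value is at most $e^{-t/\bar T}$. That singular value is the trace distance of the least well preserved orthogonal pair, which proves equation (2).

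### Nuclear coherence under a constant drive

In the frame rotating at the midpoint of the two hyperfine lines, the two nuclear states give electron Hamiltonians $H_\pm/\hbar=\mathbf u(t)\cdot\mathbf S\pm(A/2)S_z$. We make the rotating-wave approximation and remove the deterministic nuclear phase. The electron starts fully mixed, and the nuclear populations are conserved.

The block of the density matrix between the two nuclear states is an electron operator $X$. It obeys $\dot X=-i(H_+X-XH_-)/\hbar$ plus the electron damping. Substituting $X=(x_0+i\mathbf x\cdot\hat{\boldsymbol\sigma})/2$ gives the real equations

$$
\dot x_0=\frac A2x_z,\qquad
\dot{\mathbf x}=\mathbf u\times\mathbf x-\frac A2x_0\mathbf e_z-\operatorname{diag}(\Gamma_2,\Gamma_2,\Gamma_1)\,\mathbf x, \tag{10}
$$

with $x_0(0)=1$ and $\mathbf x(0)=0$.

Put $v=(x_0,\mathbf x)$. Both singular values of $X$ equal $|v|/2$, so $D(t)=|v(t)|$. Measuring the nucleus alone distinguishes every orthogonal input pair with trace distance at least $|x_0|$. The worst-case trace distance thus lies between $|x_0|$ and $|v|$.

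For $\mathbf u=\Omega\mathbf e_x$, the component $x_x$ stays zero. Solutions proportional to $e^{-\kappa t}$ satisfy

$$
\kappa\left[\frac{A^2}4+\Omega^2+(\Gamma_1-\kappa)(\Gamma_2-\kappa)\right]=\frac{A^2}4\Gamma_2. \tag{11}
$$

The difference between the two sides changes sign between $0$ and $\Gamma_2$. By equation (9), the root in that interval equals $p\Gamma_2$ with relative error of order $(A\bar T)^{-2}$, which is below $10^{-5}$ for the parent.

The other two roots have sum $\Gamma_1+\Gamma_2-\kappa$ and product close to $\Omega^2+A^2/4$. They are therefore complex conjugates, and for $p\le1/4$ they decay faster than the real root. To leading order the slow eigenvector is $(x_0,x_y,x_z)=(\sqrt{1-p},\sqrt p,0)$. After the transient, $x_0=(1-p)e^{-\kappa t}$ and $|v|=\sqrt{1-p}\,e^{-\kappa t}$ to the same order. Together with equation (9), this gives equation (3).

### Bound for an arbitrary drive

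Let $(w_0,\mathbf w)=v/|v|$, $Y=w_x^2+w_y^2$ and $Z=w_z^2$, so that $w_0^2=1-Y-Z$. Equation (10) gives the instantaneous loss rate

$$
\gamma(t)=-\frac{d}{dt}\ln|v|=\Gamma_2Y+\Gamma_1Z\ \ge\ \frac{\gamma_*}p(Y+4pZ). \tag{12}
$$

It also gives

$$
\frac{4p}A\frac{d(w_0w_z)}{dt}=2p(Z-w_0^2)+\frac{4p}Aw_0(\mathbf u\times\mathbf w)_z+\frac{4p}A(2\gamma-\Gamma_1)w_0w_z. \tag{13}
$$

Write $u_\perp^2=u_x^2+u_y^2$. The second term on the right is at most

$$
2\left(|w_0|\sqrt Y\right)\left(\frac{2pu_\perp}A\right)\le w_0^2Y+\frac{4p^2u_\perp^2}{A^2}.
$$

Equation (9) implies $|2\gamma-\Gamma_1|\le3/\bar T$. Since $|w_0w_z|\le1/2$, the third term is at most $6p/(A\bar T)$. Expanding $w_0^2$ gives the identity

$$
2p(Z-w_0^2)+w_0^2Y=Y+4pZ-(2p-p^2)-(Y-p)^2-YZ.
$$

The last two terms are nonpositive. Dropping them and rearranging equation (13), we obtain

$$
Y+4pZ\ \ge\ 2p-p^2-\frac{4p^2u_\perp^2}{A^2}-\frac{6p}{A\bar T}+\frac{4p}A\frac{d(w_0w_z)}{dt}.
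$$

We now integrate from $0$ to $t$. The power constraint bounds the time average of $4p^2u_\perp^2/A^2$ by $4p^2\Omega^2/A^2=p(1-p)$. The total derivative contributes at least $-4p/A$. Hence

$$
\int_0^t(Y+4pZ)\,dt'\ \ge\ p\left[\left(1-\frac6{A\bar T}\right)t-\frac4A\right].
$$

Inserting this into equation (12) proves equation (4).

## Data availability

The numerical inputs are published in refs. [1,2]. All derived values follow by hand from the equations given here.

---

# Supplementary information

## Supplementary Note 1. From a pathway weight to an excitation energy

We use zero-field wavefunctions in this note. Let $P_0$ and $P$ project onto the ground doublet and the upper dπ doublet at energy $\Delta$. The operator $C=P_0g^\beta Pg^\alpha P_0$ commutes with time reversal, so it is a real scalar plus $i\mathbf c\cdot\hat{\boldsymbol\sigma}$ with real $\mathbf c$. Exchanging $\alpha$ and $\beta$ takes its adjoint and reverses the sign of its spin-flip element. This is the Van Vleck cancellation [14], and it gives

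$$
a_j=-C_{fi}\,\frac{\epsilon_\alpha+\epsilon_\beta}{(\Delta-\epsilon_\alpha)(\Delta+\epsilon_\beta)}. \tag{S1}
$$

Adding $-sP$ to the equilibrium Hamiltonian changes $\Delta$ to $\Delta'=\Delta-s$ and preserves the wavefunctions and couplings. It multiplies $a_j$ by

$$
\mu_j=\left(\frac\Delta{\Delta'}\right)^2\left[1+\frac{s\epsilon_\alpha}{\Delta(\Delta'-\epsilon_\alpha)}\right]\left[1-\frac{s\epsilon_\beta}{\Delta(\Delta'+\epsilon_\beta)}\right]. \tag{S2}
$$

For iodine, $\Delta=22{,}184$ cm⁻¹, and $s=521$ cm⁻¹ makes the first factor 1.0487. The retained phonons lie at or below 800 cm⁻¹ [2]. Each bracket then differs from one by less than $9.1\times10^{-4}$. They deviate in opposite directions, so the same bound holds for their product. The triangle inequality gives

$$
\sqrt R\le\sqrt{0.5692}+9.1\times10^{-4}\times1.0487\times\sqrt{183.85}<0.768,
$$

so the gain exceeds 1.69.

To see why this shift involves spin–orbit coupling, consider two excited orbitals with Hamiltonian $H=(d\,\hat\tau_z+\lambda\,\hat\tau_y\hat\sigma_z)/2$. Here the $\hat\tau$ are orbital Pauli matrices, $d$ is the ligand-field splitting and $\lambda$ is the spin–orbit strength. Their doublets are separated by $E=\sqrt{d^2+\lambda^2}$, and $P=\frac12+H/E$. Adding $-sP$ multiplies both $d$ and $\lambda$ by $1-s/E$. When $E$ is comparable to $s$, this can quench or reverse $\lambda$.

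## Supplementary Note 2. How a static detuning can be refocused

A detuning $\delta$ adds $-\delta x_y$ to $\dot x_x$ in equation (10). Under a constant drive $x_y$ keeps its sign, so this error accumulates. Cohen et al. suppress it with a second drive [8]. A constant-amplitude alternative follows from the ideas of rotary echoes [15] and composite rotations [16].

Set $\sin\theta=\sqrt p$ and $\Lambda=\sqrt{\Omega^2+A^2/4}$. Without damping or detuning, the drives $\pm\Omega\mathbf e_x$ rotate $(x_0,x_y,x_z)$ with angular velocities $\pm\Lambda\mathbf m_\pm$, where $\mathbf m_\pm=(\cos\theta,\pm\sin\theta,0)$. These axes are two vertices of an equilateral spherical triangle with side $2\theta$. Its interior angle $\chi$ satisfies $\cos\chi=\cos2\theta/(1+\cos2\theta)$.

Starting from $\mathbf m_+$, the negative drive reaches the third vertex after a time $\chi/\Lambda$. The positive drive then reaches $\mathbf m_-$ after a time $(2\pi-\chi)/\Lambda$. We hold the state there with the negative drive and then repeat both steps and the hold with reversed signs. The orbit closes, and $x_y$ has opposite signs in its two halves. The error of first order in $\delta$ therefore vanishes after each cycle.

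During a reversal, the state stays within an angle $3\theta$ of the $x_0$ axis, so $Y+Z\le\sin^23\theta\le9p$ for $p\le1/4$. If reversals occupy a fraction $\phi$ of the cycle, the mean loss rate along the orbit is at most

$$
\frac{3p}{2\bar T}(1+8\phi) \tag{S3}
$$

to first order in the damping. For $\Omega/A=1.5$ and $\phi=1/16$, this corresponds to a gain of at least 4.4. We have not bounded the terms of higher order in $\delta$.
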